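\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}

\title{A Counting Proof of the Krein Bound for\\
Approximately Strongly Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Ihringer's Krein bound for approximately
  strongly regular graphs. It uses no eigenvalues, only that the cubes of
  the centered numbers of common neighbors have a nonnegative sum.
  For graphs of order $v$ it improves the bound by a factor $\sqrt{v}$,
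  and the result is asymptotically sharp.

  \smallskip

  Ihringer's two applications follow under weaker hypotheses:

  \smallskip

  (1) A cap in $\PG(n,q)$ has size $O(q^{\frac34 n})$ if the number of
  secants through an exterior point has variance $O(q^{\frac12 n+2})$.

  \smallskip

  (2) The bound $k = O(v^{1-\frac{1}{3m-2i-5}})$ on the degree of an optimally
  pseudorandom $K_m$-free graph tolerates a larger deviation from strong
  regularity in the common neighborhood of a clique of size $i$.
\end{abstract}

\section{Introduction}

The Krein bound forces a sparse strongly regular graph with $\mu > \lambda$
to satisfy $\mu - \lambda = O(k^{\frac23})$. Ihringer \cite{Ihringer} showed
that this obstruction survives when the numbers of common neighbors
fluctuate a little, and he deduced bounds for caps and for pseudorandom
clique-free graphs. Here we obtain his bound, in a sharp form, from one sum
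of squares.

\medskip

We keep the notation of \cite{Ihringer}. Let $\Gamma$ be a finite simple
$k$-regular graph of order $v$ with $0 < k < v-1$. The number of common
neighbors of distinct vertices $a,b$ is written $\lambda_{ab}$ if they are
adjacent and $\mu_{ab}$ otherwise. The graph is
{\it approximately strongly regular} with parameters
$(v,k,\lambda,\mu;\sigma)$ if the $\lambda_{ab}$ have mean $\lambda$, the
$\mu_{ab}$ have mean $\mu$, and both have variance at most $\sigma^2$.
The case $\sigma = 0$ is that of strongly regular graphs.
Counting paths of length two gives
\begin{align}
  k\lambda + (v-k-1)\mu = k(k-1). \label{eq:count}
\end{align}
Asymptotic statements refer to infinite families of graphs.
The following is the central result of \cite{Ihringer} on these graphs.

\begin{Theorem}[Krein Bound, {\cite[Prop. 3.4]{Ihringer}}]\label{thm:old}
  Approximately strongly regular graphs with $\mu > \lambda$, $k = o(v)$,
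  and $k = o((\mu-\lambda)^{\frac32})$ satisfy
  $\sigma \geq (1+o(1)) (\mu-\lambda)^{\frac32} v^{-1}$.
\end{Theorem}

The original proof first establishes a spectral inequality for regular
graphs. It then bounds the spectrum of an error matrix, and locates the
eigenvalues of $\Gamma$ by an asymptotic case distinction
\cite[Prop. 1.3, Lemmas 3.1--3.3]{Ihringer}.
We need none of these steps for the following stronger statement.

\begin{Theorem}[Krein Bound, Sharp Form]\label{thm:main}
  An approximately strongly regular graph with parameters
  $(v,k,\lambda,\mu;\sigma)$ and $k \leq v/3$ satisfies
  \[
    v\sigma^2 + k^2 \geq \left(1 - \tfrac{2k}{v}\right) (\mu-\lambda)^3.
  \]
\end{Theorem}

Under the hypotheses of Theorem \ref{thm:old} we have
$k^2 = o((\mu-\lambda)^3)$ and $k/v = o(1)$. Hence,
\begin{align}
  \sigma \geq (1+o(1)) (\mu-\lambda)^{\frac32} v^{-\frac12}. \label{eq:asymp}
\end{align}
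This is Theorem \ref{thm:old} with an extra factor $\sqrt{v}$.
The examples in \S\ref{sec:ex} attain \eqref{eq:asymp}, including the constant.

{\medskip \footnotesize
The running example of \cite{Ihringer} has $v \sim \lambda^{11}$,
$k \sim \lambda^{10}$, and $\mu \sim \lambda^9$. Theorem \ref{thm:old}
excludes $\sigma = o(\lambda^{2.5})$, while \eqref{eq:asymp} excludes
$\sigma = o(\lambda^8)$. In \cite{Ihringer} the exponent $8$ requires
$1$-walk-regularity and a flatness condition on the eigenspaces.\par}

\medskip

The ingredients are known. Lemma \ref{lem:sos} is a case of Schur's product
theorem \cite{Schur}. Applied to the cubes of the entries of a primitive
idempotent, it is a classical proof of the Krein condition,
cf. \cite{CGS} and \cite[\S2.3]{BCN}. We apply it instead to the matrix of
centered common neighbor counts, whose entries $\sigma$ controls directly.
Positivity of odd central moments of this kind is a key step in the work of
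Kelley and Meka on progressions \cite[\S5.2]{KM}, and of Kelley, Lovett, and
Meka for matrices \cite{KLM}. The closest eigenvalue-free result that we know
is due to Razborov \cite{Razborov}. He uses flag algebras to extend the Krein
condition to triangle-free regular graphs, in terms of the minimum of the
$\mu_{ab}$ rather than their variance.

\smallskip

The proof of Theorem \ref{thm:main} is complete at the end of
\S\ref{sec:krein}. The rest of \S\ref{sec:bounds} uses the same lemma for the
variants in \cite{Ihringer} for regular graphs and for flat $1$-walk-regular
graphs. In \S\ref{sec:app} we derive both applications.
We do not treat the absolute bounds or the inertia bound of \cite{Ihringer},
and our proofs of the applications use neither.

\section{Bounds}\label{sec:bounds}

We write $A$ for the adjacency matrix of $\Gamma$, and $I$, $J$, $j$ for the
identity matrix, the all-ones matrix, and the all-ones vector. Put
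\begin{align*}
  & p = k/v, && d = \mu - \lambda, && \bar{k} = v-k-1.
\end{align*}

\subsection{The Krein Bound}\label{sec:krein}

\begin{Lemma}\label{lem:sos}
  If $G = XX^T$ for a real matrix $X$, then
  $\sum_{a,b} \chi_a \chi_b (G_{ab})^\ell \geq 0$ for all real vectors
  $\chi$ and all positive integers $\ell$.
\end{Lemma}
\begin{proof}
  The sum equals
  $\sum_{x_1, \ldots, x_\ell}
   \left( \sum_a \chi_a X_{ax_1} \cdots X_{ax_\ell} \right)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  We may assume $d \geq 0$. Consider
  \[
    G = (A - pJ)^2 = A^2 - pkJ.
  \]
  Its diagonal entries equal $K = k(1-p)$, and all its entries lie in
  $[-pk, K]$. They have mean $\alpha = \lambda - pk$ on adjacent pairs and
  mean $\beta = \mu - pk$ on distinct nonadjacent pairs. As $Gj = 0$,
  \begin{align}
    K + k\alpha + \bar{k}\beta = 0. \label{eq:rows}
  \end{align}
  Substituting $\alpha = \beta - d$ gives $v\beta = kd - (K - \beta) \leq kd$.
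  Hence,
  \begin{align}
    & \beta \leq pd, && \alpha \leq -(1-p)d. \label{eq:means}
  \end{align}

  Let $x$ run over the entries of $G$ on one of the two kinds of pairs, and
  let $y \in \{\alpha, \beta\}$ be their mean. We have
  \[
    x^3 = y^3 + 3y^2(x-y) + (x+2y)(x-y)^2.
  \]
  Here $x + 2y \leq K + 2y$ and $K + 2y \geq k(1-3p) \geq 0$, so $x^3$ has
  mean at most $y^3 + (K+2y)\sigma^2$. By \eqref{eq:rows},
  $k(K+2\alpha) + \bar{k}(K+2\beta) = (v-3)K$. Thus, Lemma \ref{lem:sos} with
  $\chi = j$ and $\ell = 3$ yields
  \[
    0 \leq \frac1v \sum_{a,b} (G_{ab})^3
      \leq K^3 + k\alpha^3 + \bar{k}\beta^3 + vK\sigma^2.
  \]
  By \eqref{eq:means}, $k\alpha^3 \leq -K(1-p)^2d^3$ and
  $\bar{k}\beta^3 \leq (v-k)p^3d^3 = Kp^2d^3$. Dividing by $K$, we obtain
  $0 \leq K^2 - (1-2p)d^3 + v\sigma^2$, and $K \leq k$ completes the proof.
\end{proof}

\subsection{Regular Graphs}

Let $r$ be the second largest eigenvalue of $A$, counted with multiplicity,
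and let $s$ be the smallest. Part (i) below is \cite[Prop. 1.3]{Ihringer}.
We do not use it, but record the direct form of its Schur product proof,
cf. \cite{BRST}. A bound as in (ii) is due to Balla \cite{Balla}, see also
\cite{BRST}.

\begin{Proposition}[Krein Bound, Regular Graphs]\label{prop:reg}
  For a $k$-regular graph of order $v \geq 2$ the following holds.
  \begin{enumerate}[(i)]
    \item If $\{\theta, u\} = \{r, s\}$, then
          $(u + \theta^2)v + 2(k-\theta)(\theta-u) \geq 0$.
    \item If the graph is not complete, then $(r+1)^3 \geq k(1-p)(1-2p)$.
  \end{enumerate}
\end{Proposition}
\begin{proof}
  Put $c = (k-\theta)/v$ and $N = \theta I + cJ - A$. Then $Nj = 0$, so $N$ is
  positive semidefinite for $\theta = r$, and $-N$ is for $\theta = s$.
  The entries of $N$ are $\theta + c$ on the diagonal, $c-1$ on adjacent
  pairs, and $c$ elsewhere.

  For (i), apply Lemma \ref{lem:sos} with $\ell = 2$ and a unit vector
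  $\chi \perp j$ with $A\chi = u\chi$. This gives
  $\theta^2 + 2c\theta + (1-2c)u \geq 0$, as claimed.

  For (ii), take $\theta = r$. Interlacing with two nonadjacent vertices shows
  $r \geq 0$, so $0 \leq c \leq p$. With $\ell = 3$ and $\chi = j$ we find
  \[
    0 \leq (r+c)^3 - k(1-c)^3 + \bar{k}c^3
      \leq (r+1)^3 - k(1-p)(1-2p). \qedhere
  \]
\end{proof}

\subsection{Flat Eigenvalues}

Let $u$ be a positive eigenvalue of $A$ with multiplicity $f$, and let $F$ be
the orthogonal projection onto its eigenspace. Following \cite{Ihringer}, we
call $u$ {\it $h$-flat} if $|F_{ab}| \leq h \frac{fu}{vk}$ for all distinct
nonadjacent $a,b$. Propositions 3.5 and 3.6 of \cite{Ihringer} strengthen
Theorem \ref{thm:old} for $1$-walk-regular graphs in which all positive
eigenvalues are $h$-flat. Their lower bounds are
\begin{align}
  & \sigma \geq (1+o(1)) d^{\frac54} k^{\frac12} v^{-\frac34}
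      \text{ for } h = 1,
  && \sigma = \Omega(d^{\frac54} k^{\frac14} v^{-\frac12})
      \text{ for } h = O(p). \label{eq:oldflat}
\end{align}
If $\lambda = o(\mu)$, then $d \sim k^2/v$, and the first of these is
\eqref{eq:asymp}, so it needs no extra hypothesis. In general, one flat
eigenvalue suffices. From $1$-walk-regularity we retain only that the graph is
{\it edge-regular}, that is, $\lambda_{ab}$ is constant.

\begin{Proposition}[Krein Bound, Flat Case]\label{prop:flat}
  In addition to the hypotheses of Theorem \ref{thm:old}, suppose that the
  graphs are edge-regular and that $r$ is $h$-flat. Then
  $h\sigma \geq (1+o(1)) dk/v$.
\end{Proposition}
\begin{proof}
  As $d \leq k = o(d^{\frac32})$, we have $k \rightarrow \infty$.
  Proposition \ref{prop:reg}(ii) shows $r \geq (1+o(1))k^{\frac13}$,
  so $k/r = o(d)$.

  The matrix $E = A^2 + dA - (k-\mu)I - \mu J$ has entries $\mu_{ab} - \mu$ on
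  distinct nonadjacent pairs and is zero elsewhere. Let $f$ and $F$ belong to
  $r$. By flatness and the Cauchy--Schwarz inequality,
  \[
    \tr(EF) = \sum_{a,b} E_{ab}F_{ab} \leq v^2\sigma \cdot h \tfrac{fr}{vk}.
  \]
  By \eqref{eq:count}, $Ej = 0$. On the eigenvectors for $r$ orthogonal to
  $j$, the matrix $E$ acts as $\nu = r^2 + dr - k + \mu$. If $r < k$, then
  $\tr(EF) = f\nu \geq f(dr-k)$. If $r = k$, then $f \geq 2$ and
  $\nu \geq \max(0, 2dr-k)$, so again $\tr(EF) = (f-1)\nu \geq f(dr-k)$.
  Hence, $hv\sigma/k \geq d - k/r = (1+o(1))d$.
\end{proof}

This implies both bounds in \eqref{eq:oldflat}. For the first, use
$d \leq \mu \leq (1+o(1))k^2/v$. For the second, we obtain
$\sigma = \Omega(d)$, and $dk \leq v^2$.

\section{Examples}\label{sec:ex}

The affine polar graph $VO_4^-(q)$ is strongly regular with parameters
\[
  (v_0, k_0, \lambda_0, \mu_0) = (q^4,\, (q-1)(q^2+1),\, q-2,\, q(q-1)),
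\]
see \cite[\S3.3]{BvM}. Replace each vertex by a coclique of size
$\ell = \ell(q) \geq 1$ and each edge by a complete bipartite graph. The
result has $v = \ell v_0$, $k = \ell k_0$, and $\lambda_{ab} = \ell\lambda_0$.
Two copies of one vertex have $\mu_{ab} = \ell k_0$, and all other nonadjacent
pairs have $\mu_{ab} = \ell\mu_0$. The former make up a proportion
$\pi = (\ell-1)/\bar{k}$ of the nonadjacent pairs. Hence, as
$q \rightarrow \infty$, we have $d \sim \ell q^2$ and can take
\[
  \sigma^2 = \pi(1-\pi)\ell^2(k_0-\mu_0)^2 = (1+o(1))\ell(\ell-1)q^2.
\]
Both sides of Theorem \ref{thm:main} equal $(1+o(1))\ell^3q^6$.
If also $\ell \rightarrow \infty$, then the hypotheses of
Theorem \ref{thm:old} hold, and \eqref{eq:asymp} is an asymptotic equality.
Suitable choices of $\ell$ give $k \sim v^\gamma$ for every $\gamma$ with
$\frac34 < \gamma < 1$.

\section{Some Applications}\label{sec:app}

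\subsection{Large Caps}

Let $q \geq 3$ and $n \geq 2$. Let $\cC$ be a {\it cap} in $\PG(n,q)$, that is,
a set of points with no three on a line, and let $t = |\cC| \geq 2$.
For a point $P \notin \cC$, let $h_P$ count the lines through $P$ which contain
two points of $\cC$. We write $\Var(h_P)$ for the variance over all such $P$.

As in \cite[\S5.1]{Ihringer}, join two vectors of $\Ff_q^{n+1}$ if their
difference spans a point of $\cC$. Then $v = q^{n+1}$ and $k = t(q-1)$.
As $\cC$ is a cap, the common neighbors of adjacent vertices lie on the affine
line through them, so $\lambda_{ab} = q-2$. If $a-b$ spans $P \notin \cC$, then
each ordered pair of points of $\cC$ collinear with $P$ gives one common
neighbor, so $\mu_{ab} = 2h_P$. All $P$ occur equally often. Hence, using
\eqref{eq:count}, the graph is approximately strongly regular with
\begin{align}
  & \mu = \frac{t-1}{t} \cdot \frac{k^2}{\bar{k}},
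  && \sigma^2 = 4\Var(h_P). \label{eq:cap}
\end{align}

The lines through one point of $\cC$ show $k \leq q^n + q - 2$, so
$k \leq v/3$ for $q \geq 4$. For $q = 3$, one of these lines contains no second
point of $\cC$, since a cap in $\PG(2,3)$ has at most four points.
Then $k \leq 3^n - 1$. Thus, Theorem \ref{thm:main} always applies.

\begin{Proposition}\label{prop:caps}
  With an absolute implied constant,
  \[
    t = O\left( q^{\frac{3n-1}{4}}
        + q^{\frac{2n-1}{3}} \Var(h_P)^{\frac16} \right).
  \]
  If $n \geq 4$ and $t \geq (2+o(1))q^{\frac34 n}$, then
  \begin{align*}
    & \sigma \geq (1+o(1)) t^3 q^{1-2n}
        && (\text{as } q \rightarrow \infty),\\
    & \sigma = \Omega(t^3 q^{-2n})
        && (\text{as } n \rightarrow \infty, \text{ with } q \text{ fixed}).
  \end{align*}
\end{Proposition}
\begin{proof}
  If $k^2 \leq 4qv$, then $t = O(q^{\frac12 n})$ and the first claim holds.
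  Otherwise, \eqref{eq:cap} gives $d \geq k^2/(2v) - q \geq k^2/(4v)$.
  By Theorem \ref{thm:main}, $k^6/v^3 = O(k^2 + v\sigma^2)$. Hence,
  $k = O(v^{\frac34} + v^{\frac23}\sigma^{\frac13})$, which is the first claim.

  For the second claim, note that $\lambda = o(k^2/v)$ in both regimes, so
  $d \geq (1+o(1))k^2/v$. Theorem \ref{thm:main} gives
  \[
    \sigma^2 \geq \left( 1 - 2p - \frac{v^3}{k^4} + o(1) \right) \frac{k^6}{v^4},
    \qquad \text{where} \quad
    \frac{v^3}{k^4} \leq \frac{(1+o(1))q^3}{16(q-1)^4}.
  \]
  The term in parentheses tends to $1$ as $q \rightarrow \infty$. For fixed
  $q$, it is at least $\frac13 - \frac{27}{256} + o(1)$.
  Finally, $k^3/v^2 = t^3(q-1)^3q^{-2n-2}$.
\end{proof}

\begin{Corollary}\label{cor:caps}
  If $\Var(h_P) = O(q^{\frac12 n+2})$, then $t = O(q^{\frac34 n})$.
\end{Corollary}

{\footnotesize
The bounds on $\sigma$ are those of \cite[Prop. 5.3(iii),(iv)]{Ihringer},
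without flatness or $1$-walk-regularity. They imply parts (i) and (ii) there.
In place of our hypothesis, \cite[Cor. 5.4]{Ihringer} requires variance
$o(q^{\frac14 n})$, or $o(q^{\frac12 n})$ in the flat case.\par}

\subsection{Optimally Pseudorandom Clique-free Graphs}

A $k$-regular graph is {\it optimally pseudorandom} if all its eigenvalues but
the largest are $O(\sqrt{k})$ in absolute value. If it is also $K_m$-free,
then $k = O(v^{1-\frac{1}{2m-3}})$ \cite{AK}. This is attained for $m=3$ by a
graph of Alon \cite{Alon}, and for $m=4$ by a recent graph of Han, Ihringer,
and Van Maldeghem \cite{HIV}.

\medskip

Fix $m$ and $i$ with $0 \leq i \leq m-3$. Let $\Gamma$ be $K_m$-free and
$k$-regular of order $v$, and let $\Gamma_i$ be the graph induced on the common
neighbors of a clique of size $i$. Suppose that $\Gamma_i$ is approximately
strongly regular with parameters $(v_i, k_i, \lambda_i, \mu_i; \sigma_i)$ and
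smallest eigenvalue $s_i$. Put $p_i = k_i/v_i$ and $d_i = \mu_i - \lambda_i$.
The hypotheses of \cite[\S5.2]{Ihringer} are:
\begin{enumerate}
  \item[(P1)] $k_i \geq (1+o(1))kp^i$ and $(1+o(1))p \leq p_i = o(1)$.
  \item[(P2)] $i = m-3$, or $-s_i \leq Cd_i$ for a positive constant $C$.
\end{enumerate}
Pseudorandomness motivates (P1), but we make no other use of it.
The next lemma is the usual expander-mixing argument,
cf. \cite[Lemma 5.7]{Ihringer}.

\begin{Lemma}\label{lem:clique}
  For $\ell \geq 3$, a $K_\ell$-free $k$-regular graph of order $v$ with
  $k \geq 1$ has smallest eigenvalue $s \leq -(1-p)kp^{\ell-2}$.
\end{Lemma}
\begin{proof}
  Let $U$ be a nonempty set of vertices. Splitting its characteristic vector
  along $j$ and $j^\perp$ shows that $U$ induces average degree at least
  $p|U| + s$. Let $U_1$ be the neighborhood of a vertex. Let $U_{a+1}$ be a
  largest neighborhood in the graph induced on $U_a$, or empty if $U_a$ is
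  empty. Then $|U_{a+1}| \geq p|U_a| + s$. As there is no $K_\ell$, we find
  $0 = |U_{\ell-1}| \geq kp^{\ell-2} + s/(1-p)$.
\end{proof}

\begin{Proposition}\label{prop:clique}
  Assume (P1), (P2), and $k = \omega(v^{1-\frac{1}{3m-2i-5}})$. Then
  $\sigma_i = \Omega(kp^{\frac12(3m-i-5)})$. If $\Gamma_i$ is edge-regular and
  its second largest eigenvalue is $1$-flat, then $\sigma_i = \Omega(kp^{m-1})$.
\end{Proposition}
\begin{proof}
  The assumption on $k$ says that $vp^{3m-2i-5} \rightarrow \infty$. By (P1),
  $k_i = \Omega(vp^{i+1})$, so $k_i \rightarrow \infty$. We claim that
  \[
    d_i = \Omega(k_i p_i^{m-i-2}).
  \]
  For $i = m-3$, we have $\lambda_i = 0$, so this follows from
  \eqref{eq:count}. Otherwise, it follows from (P2) and Lemma \ref{lem:clique},
  as $\Gamma_i$ is $K_{m-i}$-free. Hence,
  \[
    d_i^3/k_i^2 = \Omega(k_i p_i^{3m-3i-6}) = \Omega(vp^{3m-2i-5})
      \rightarrow \infty.
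  \]
  Thus, \eqref{eq:asymp} applies to $\Gamma_i$ and gives
  \[
    \sigma_i^2 = \Omega(d_i^3/v_i) = \Omega(k_i^2 p_i^{3m-3i-5})
      = \Omega(k^2 p^{3m-i-5}).
  \]
  In the flat case, Proposition \ref{prop:flat} gives
  $\sigma_i = \Omega(d_ip_i) = \Omega(kp^{m-1})$.
\end{proof}

\begin{Corollary}\label{cor:clique}
  Assume (P1) and (P2). If $\sigma_i = o(kp^{\frac12(3m-i-5)})$, or if
  $\sigma_i = o(kp^{m-1})$ in the flat case, then
  $k = O(v^{1-\frac{1}{3m-2i-5}})$.
\end{Corollary}
\begin{proof}
  Otherwise, some infinite subfamily contradicts Proposition \ref{prop:clique}.
\end{proof}

The lower bounds in \cite[Prop. 5.8]{Ihringer} are
$k^{\frac12}p^{\frac32 m-2-i}$ in general and $kp^{\frac14(5m+3-i)}$ in the
flat case. Proposition \ref{prop:clique} improves the first by the factor
$(vp^i)^{\frac12}$, which tends to infinity, and the second by the factor
$p^{-\frac14(m-i+7)}$.

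{\medskip \footnotesize
For $i = m-3$, Proposition 5.9 and Corollary 5.10 of \cite{Ihringer} print the
exponents $\frac12 m - \frac52$ and $\frac78 m - \frac{11}{8}$ for $p$. These
appear to be misprints, and we do not claim them. Substitution into
Propositions 3.8 and 3.5 there gives the thresholds
$k^{\frac12}p^{\frac12 m - \frac12}$ and $kp^{m-1}$.
Proposition \ref{prop:clique} covers both without flatness, as
$kp^{m-1} \rightarrow \infty$ under its hypotheses.\par}

\section{Future Work}

The examples in \S\ref{sec:ex} are rather special, which leaves two questions.
\begin{enumerate}[(i)]
  \item They have $\lambda = o(\mu)$. Is \eqref{eq:asymp} also sharp when
        $\mu - \lambda = o(\mu)$?
  \item Their variance comes from vertices with identical neighborhoods.
        If the off-diagonal entries of $G$ are much smaller than $K$, then the
        estimate $x \leq K$ in \S\ref{sec:krein} is wasteful. Can this be used
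        to weaken the hypothesis of Corollary \ref{cor:caps}?
\end{enumerate}

\end{document}
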